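\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Knots sharing a lens space surgery]{Knots sharing a lens space surgery: a short proof of the Saito--Teragaito theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Teragaito proved that infinitely many pairs of distinct knots yield homeomorphic lens spaces by the same Dehn surgery, and that every combination of torus, satellite and hyperbolic knots occurs except that of two satellite knots. We give a short proof. The hyperbolic examples are twisted torus knots, whose hyperbolicity follows from one inequality, and the exception follows from an elementary descent. We also obtain a lens space from three distinct knots by the same surgery, which answers a question of those authors.
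\end{abstract}

\maketitle

\section{Introduction}

We write $K(m/n)$ for the result of $m/n$-Dehn surgery on a knot $K$ in $S^3$. Knots are \textit{equivalent} when an orientation-preserving homeomorphism of $S^3$ carries one onto the other, but homeomorphisms between lens spaces are allowed to reverse orientation. Torus knots are understood to be non-trivial. By Thurston \cite{Th}, each non-trivial knot lies in exactly one of three classes: torus, satellite or hyperbolic.

The slope and the resulting manifold need not determine the knot. Lickorish \cite{L} found two knots with a common $(-1)$-surgery, and Osoinach \cite{O} found infinitely many with a common $0$-surgery. For lens spaces, examples appear in Berge's table \cite{B}, and Saito and Teragaito \cite{ST} decided which classes of knots can be paired. Our purpose is to give a short proof of their theorem.

\begin{theorem}\label{thm:main}
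Choose two of the classes of torus, satellite and hyperbolic knots, possibly the same class twice. Unless both are the satellite class, there are infinitely many pairs of non-equivalent knots $K_1,K_2$ from the chosen classes such that $K_1(m)$ and $K_2(m)$ are homeomorphic lens spaces for some integer $m$. If both are the satellite class, there is no such pair.
\end{theorem}

As in \cite{ST}, the exception comes from a result on torus knots, which we also reprove in full.

\begin{theorem}\label{thm:torus}
\begin{enumerate}
\item Infinitely many pairs of non-equivalent torus knots yield homeomorphic lens spaces by a common half-integral surgery.
\item If $m/n$ is in lowest terms with $n\ge3$, and $m/n$-surgeries on two torus knots yield homeomorphic lens spaces, then the knots are equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ss}
Two satellite knots which yield homeomorphic lens spaces by surgery with the same slope are equivalent.
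\end{corollary}

The original proof needs four families of hyperbolic knots. Two are constructed from tangles, with their surgeries and framings found by diagrammatic calculation. The other two are shown to be hyperbolic by separate analyses of their dual knots. We replace all four by new choices within one construction, that of Dean's twisted torus knots \cite{D}. One formula gives their lens spaces and one inequality gives their hyperbolicity, so each pair is verified by a polynomial identity. The original proof of Theorem \ref{thm:torus}(2) uses the action of unit groups on the solutions of binary quadratic equations. We replace this by a short induction, of the kind known as Vieta jumping.

Several ingredients are due to others. Our invariant, the pair of homology classes of the cores of the lens space, is a form of Berge's invariant $\pm\lambda^{\pm1}$, and Proposition \ref{prop:twist} is a case of his formula \cite[Lemma 3]{B}. Kadokami \cite{K} used the same invariant, through Reidemeister torsion, to decide the hyperbolicity of Berge knots of types VII and VIII. Lemma \ref{lem:prim} is Dean's. The pairs of torus knots below are those of \cite{ST}, and the pairs of a torus knot and a satellite knot are a variant of those in \cite{ST}. The divisibility problem of Section \ref{sec:nonint} also arises there. We prove all these statements here. For further results on torus knots, see Tange and Yamada \cite{TY} for integral slopes and McCoy \cite{Mc} for non-integral ones.

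Saito and Teragaito asked whether three non-equivalent knots can yield one lens space by the same surgery, and conjectured that they cannot \cite[Question 1.4]{ST}. Two of our families have a knot in common, and this gives such a triple. As in their question, orientations are ignored.

\begin{theorem}\label{thm:three}
There are a torus knot, a satellite knot and a hyperbolic knot whose $85$-surgeries are all homeomorphic to $L(85,26)$.
\end{theorem}

Section \ref{sec:cores} introduces the invariant. Sections \ref{sec:torus} and \ref{sec:nonint} deal with torus knots and prove Theorem \ref{thm:torus} and Corollary \ref{cor:ss}. Section \ref{sec:dp} treats the twisted torus knots, and Section \ref{sec:hyp} gives the hyperbolic pairs. The mixed pairs, and the proofs of Theorems \ref{thm:main} and \ref{thm:three}, are in Section \ref{sec:mixed}.

\section{Cores of a lens space}\label{sec:cores}

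By taking mirror images, we may consider only slopes $m/n$ with $m,n>0$. For coprime $a,b\ge2$, let $T(a,b)$ be the positive torus knot of type $(a,b)$. For $\varepsilon=\pm1$, let $C_\varepsilon(a,b)$ be its $(2,2ab+\varepsilon)$-cable. We use the following classical facts.

\begin{itemize}
\item[(A)] The Heegaard torus of a lens space is unique up to isotopy. Also, $L(m,q)$ and $L(m,q')$ are homeomorphic if and only if $q'\equiv\pm q^{\pm1}\pmod m$. See \cite{Bo}.
\item[(B)] The lens space surgeries of positive slope on torus knots are exactly the $m/n$-surgeries on $T(a,b)$ with $m=nab\pm1$ \cite{Mo}.
\item[(C)] The lens space surgeries of positive slope on satellite knots are exactly the $(4ab+\varepsilon)$-surgeries on $C_\varepsilon(a,b)$ \cite{BL,W,Wu}. Such a surgery turns the tubular neighborhood of the companion $T(a,b)$ into a solid torus with meridional slope $(4ab+\varepsilon)/4$ \cite{G}.
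\end{itemize}

Suppose that $K(m/n)$ is a lens space. Identify its first homology group with $\mathbb Z_m$ by sending a meridian of $K$ to $1$. Thus the class of a loop in the exterior of $K$ is its linking number with $K$. The cores of the two solid tori of a genus one Heegaard splitting represent units $k,l\in\mathbb Z_m$. We call $(k,l)$ the \textit{core pair} of the surgery. Quotients such as $k/l$ are taken in $\mathbb Z_m$.

\begin{lemma}\label{lem:core}
Up to order and the sign of each entry, the core pair depends only on the slope and the equivalence class of $K$. Moreover, $K(m/n)$ is homeomorphic to $L(m,k/l)$.
\end{lemma}

\begin{proof}
An equivalence of knots induces a homeomorphism of the surgered manifolds which preserves the class of the meridian up to sign. So the first assertion follows from (A). The second holds because one core of $L(m,q)$ is homologous to $\pm q$ times the other.
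\end{proof}

\begin{lemma}\label{lem:nonhyp}
The core pair is $(a,b)$ for the surgeries in \textup{(B)}, and $(2a,2b)$ for those in \textup{(C)}. Consequently, if $K$ is not hyperbolic and $K(m)$ is a lens space, then one entry of the core pair is, up to sign, the class of a positive integer $k$ with $k^2\le m+1$.
\end{lemma}

\begin{proof}
The exterior of $T(a,b)$ is the union of two solid tori along an annulus with boundary slope $ab$. Their cores have linking numbers $a$ and $b$ with the knot. If $m=nab\pm1$, the boundary curves of the annulus are longitudes of the attached solid torus. Adjoining that solid torus to one of the two pieces therefore gives a solid torus with the same core. Hence the core pair is $(a,b)$.

By (C), the same two circles are cores for the surgery on $C_\varepsilon(a,b)$. Their linking numbers with the cable are $2a$ and $2b$.

For an integral surgery of either kind, the two integers just found have product $m\pm1$, and we let $k$ be the smaller. For the unknot, the exterior is a solid torus whose core is a meridian, so we can take $k=1$.
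\end{proof}

\section{Pairs of torus knots}\label{sec:torus}

Let $u<v$ be consecutive Fibonacci numbers with $u\ge2$. They are coprime, and Cassini's identity reads $v^2-uv-u^2=\pm1$.

\begin{proposition}\label{prop:TT}
The knots $T(u,2u+v)$ and $T(v,2v-u)$ are not equivalent, and their $m$-surgeries are homeomorphic lens spaces for $m=u^2+v^2$.
\end{proposition}

\begin{proof}
The knots differ because $u<v<2v-u$. Both surgeries are lens spaces by (B), since
\[
m-u(2u+v)=v(2v-u)-m=v^2-uv-u^2=\pm1.
\]
The identity $v(2u+v)-u(2v-u)=m$ gives $u/(2u+v)=v/(2v-u)$ in $\mathbb Z_m$. Now apply Lemmas \ref{lem:core} and \ref{lem:nonhyp}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:torus}(1)}]
Take any of the infinitely many solutions of $v^2-2u^2=\pm1$ with $2\le u<v$, and put $m=2u^2+2uv+v^2$. The knots $T(u,2u+v)$ and $T(v,u+v)$ are not equivalent. Their $m/2$-surgeries are lens spaces, since
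\[
m-2u(2u+v)=2v(u+v)-m=v^2-2u^2=\pm1.
\]
These are homeomorphic, because $(2u+v)(u+v)-uv=m$ gives $u/(2u+v)=(u+v)/v$ in $\mathbb Z_m$.
\end{proof}

\section{Non-integral slopes}\label{sec:nonint}

We begin with the only number theory that we need.

\begin{lemma}\label{lem:descent}
Let $N\ge4$ and $u>v\ge1$ be integers, and let $\sigma,\varepsilon\in\{1,-1\}$. If $Nuv+\varepsilon$ divides $u^2+\sigma v^2$, then $N$ divides $uv$.
\end{lemma}

\begin{proof}
Let $Q\ge1$ be the quotient, and put $f(x,y)=x^2-NQxy+\sigma y^2$. Then $|f(u,v)|=Q$. We show by induction on $x$ that $N$ divides $xy$ for all integers $x\ge y\ge0$ with $|f(x,y)|=Q$.

This is clear if $y=0$, so let $y\ge1$. Since $|f(y,y)|\ge NQ-2>Q$, we have $x>y$. Then
\[
2xQ\le(Nxy-1)Q\le x^2+y^2<2x^2,
\]
so $Q<x$. The integer $z=\sigma(NQy-x)$ satisfies
\[
f(y,z)=y^2-xz=\sigma f(x,y).
\]
Thus $|f(y,z)|=Q$ and $xz=y^2\pm Q$. The latter gives $-x<xz<xy+x$, that is, $0\le z\le y$. By induction $N$ divides $yz$, and $yz\equiv-\sigma xy\pmod N$.
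\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:torus}(2)}]
By (B), we may take the knots to be $T(a,b)$ and $T(c,d)$ with $m=nab+\varepsilon=ncd+\varepsilon'$, where $\varepsilon,\varepsilon'\in\{1,-1\}$. As $n\ge3$, we have $\varepsilon=\varepsilon'$ and $ab=cd$. The lens spaces are $L(m,a/b)$ and $L(m,c/d)$. After exchanging $c$ and $d$ if necessary, (A) gives $ad\equiv\pm bc\pmod m$.

The integers $s=\gcd(a,c)$, $t=\gcd(b,d)$, $u=\gcd(a,d)$ and $v=\gcd(b,c)$ are pairwise coprime, and
\[
a=su,\qquad b=tv,\qquad c=sv,\qquad d=tu.
\]
Put $N=nst$, so that $m=Nuv+\varepsilon$. Cancelling the unit $st$ from the congruence gives $u^2\equiv\pm v^2\pmod m$.

If $st=1$ or $u=v$, then $\{a,b\}=\{c,d\}$ and we are done. Otherwise $N\ge6$, and Lemma \ref{lem:descent}, with $u$ and $v$ exchanged if necessary, shows that $N$ divides $uv$. This is impossible, since $st>1$ is coprime to $uv$.
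\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:ss}}]
By (C), we may take the knots to be $C_\varepsilon(a,b)$ and $C_{\varepsilon'}(c,d)$, with common slope $m=4ab+\varepsilon=4cd+\varepsilon'$. Then $\varepsilon=\varepsilon'$, and the lens spaces are the $m/4$-surgeries on $T(a,b)$ and $T(c,d)$. By Theorem \ref{thm:torus}(2) these companions are equivalent, and hence so are the cables.
\end{proof}

\section{Twisted torus knots}\label{sec:dp}

Let $a,b\ge3$ be coprime, and let $2\le r\le a+b$. The knot $K(a,b;r)$ is obtained from $T(a,b)$ by a positive full twist on $r$ adjacent strands. Following \cite{D}, we define it as a curve on a genus two Heegaard surface.

Take a genus one splitting $S^3=V\cup V'$, and view its torus as a square with opposite sides identified. The vertical side bounds a disk in $V$, and the horizontal side bounds one in $V'$. Draw $T(a,b)$ as a closed straight line of direction $(a,b)$ missing the corner. It consists of $a+b$ parallel segments, which we number $0,\dots,a+b-1$ from upper left to lower right. Then:
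\begin{itemize}
\item if $j<b$, segment $j$ ends on the top side and is followed by segment $j+a$;
\item if $j\ge b$, segment $j$ ends on the right side and is followed by segment $j-b$.
\end{itemize}
Let $D$ be a thin rectangle inside the square which crosses just the segments $0,\dots,r-1$, once each. In a second copy $W\cup W'$ of the splitting, take $r$ parallel closed lines of direction $(1,1)$, and a thin rectangle $D_0$ inside the square crossing each of them once. Form the connected sum of the two splittings along $D$ and $D_0$, replacing each arc of $T(a,b)\cap D$ by the corresponding arc outside $D_0$, with matching orientations. The resulting knot $K=K(a,b;r)$ lies on the common boundary of the handlebodies $H=V\natural W$ and $H'=V'\natural W'$.

Let $x,y,x',y'$ be the cores of $V,W,V',W'$. With the standard orientations, $\lk(x,x')=\lk(y,y')=1$ and $\lk(x,y')=\lk(y,x')=0$. The knot $K$ is homologous to $ax+ry$ in $H$ and to $bx'+ry'$ in $H'$. Hence
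\begin{equation}\label{eq:lk}
\lk(x,K)=b,\qquad \lk(x',K)=a,
\end{equation}
and the surface slope, which is the linking number of the two push-offs of $K$, equals $ab+r^2$.

We call $(a,b;r)$ \textit{admissible} if, in addition to the conditions above,
\[
r\equiv\pm1\ \text{or}\ \pm b\pmod a,\qquad\text{and}\qquad r\equiv\pm1\ \text{or}\ \pm a\pmod b.
\]
In this case $r$ is coprime to $ab$.

\begin{lemma}[{Dean \cite[Section 3]{D}}]\label{lem:prim}
If $(a,b;r)$ is admissible, then $K$ represents a member of a free basis in each of $\pi_1(H)$ and $\pi_1(H')$.
\end{lemma}

\begin{proof}
To read the word $w$ of $K$ in $\pi_1(H)$, follow $T(a,b)$, writing $x$ at each crossing of the vertical side and $y$ at each passage through $D$. Between two successive letters $x$, the line runs through all the segments in one residue class modulo $a$. At each letter $x$, this class decreases by $b$. Therefore, up to conjugacy,
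\[
w=y^{e_0}x\,y^{e_1}x\cdots y^{e_{a-1}}x,
\]
where $e_i$ is the number of multiples of $a$ in the interval $[ib,ib+r)$.

Suppose that $r=ea\pm1$. Then one exponent $e_i$ is $e\pm1$ and all the others are $e$. So $w$ is conjugate to $y^{\pm1}(y^ex)^a$, which forms a basis together with $y^ex$.

Suppose that $b\equiv\delta r\pmod a$ with $\delta=\pm1$. Then $e_i$ counts the multiples of $a$ in $[\delta ir,\delta ir+r)$, and these intervals are consecutive. Hence $w$ records the order in which a closed straight line of direction $(a,\delta r)$ crosses the vertical and horizontal sides of a square torus punctured at its corner. So $w$ is represented by a non-separating simple closed curve on a once-punctured torus. A homeomorphism carries any such curve to a standard generator, so $w$ belongs to a basis.

Finally, between two successive crossings of the horizontal side, $T(a,b)$ runs through all the segments in one residue class modulo $b$, and this class increases by $a$ at each crossing. So the same argument applies to $H'$, with $(a,b)$ replaced by $(b,-a)$.
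\end{proof}

\begin{proposition}\label{prop:twist}
Let $(a,b;r)$ be admissible, and put $m=ab+r^2$. Then $m$-surgery on $K=K(a,b;r)$ is a lens space with core pair $(a/r,b/r)$. In particular, it is $L(m,a/b)$.
\end{proposition}

\begin{proof}
Surgery along the surface slope gives the union of the manifolds $H[K]$ and $H'[K]$ obtained by attaching $2$-handles to $H$ and $H'$ along $K$. A $2$-handle attached to a genus two handlebody along a member of a free basis produces a solid torus. (For these two standard facts, see \cite[Lemmas 2.1 and 2.2]{D}.) By Lemma \ref{lem:prim}, we thus have a genus one splitting of $K(m)$.

The group $H_1(H[K])$ is generated by $x$ and $y$ subject to $ax+ry=0$. As $\gcd(a,r)=1$, the loop $x$ is homologous to $\pm r$ times the core. By \eqref{eq:lk}, the class of $x$ in $\mathbb Z_m$ is $b$. Since $r$ is a unit modulo $m$, the core has class $\pm b/r$. In the same way, the core of $H'[K]$ has class $\pm a/r$.
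\end{proof}

\begin{proposition}\label{prop:hyp}
If $(a,b;r)$ is admissible, then $K(a,b;r)$ is hyperbolic.
\end{proposition}

\begin{proof}
Suppose otherwise, and put $m=ab+r^2$. By Lemma \ref{lem:nonhyp} and Proposition \ref{prop:twist}, there is a positive integer $k$ with $k^2\le m+1$ and $kr\equiv\pm c\pmod m$, where $c$ is $a$ or $b$. Since $a,b\ge3$, we have $c\le ab/3<(ab-1)/2$. Hence
\[
0<kr\le\frac{k^2+r^2}{2}\le m-\frac{ab-1}{2}<m-c.
\]
This forces $kr=c$, which is impossible because $r\ge2$ is coprime to $ab$.
\end{proof}

\section{Pairs of hyperbolic knots}\label{sec:hyp}

The hyperbolic pairs come from the Pythagorean triples $(a,b,a+1)$.

\begin{proposition}\label{prop:HH}
Let $b\ge3$ be odd, define $a$ by $2a+1=b^2$, and put $m=a^2+ab+b^2$. Then $K(a,b;a+1)$ and $K(a+b,b;a)$ are non-equivalent hyperbolic knots whose $m$-surgeries are homeomorphic lens spaces.
\end{proposition}

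\begin{proof}
We have $a\ge4$ and $\gcd(a,b)=1$. The first triple is admissible because $a+1\equiv1\pmod a$ and $a+1\equiv-a\pmod b$. The second is admissible because $a\equiv-b\pmod{a+b}$ and $a\equiv a+b\pmod b$. So both knots are hyperbolic by Proposition \ref{prop:hyp}.

Since $ab+(a+1)^2=m=(a+b)b+a^2$, Proposition \ref{prop:twist} shows that their $m$-surgeries are $L(m,a/b)$ and $L(m,(a+b)/b)$. These are homeomorphic, as $a(a+b)\equiv-b^2\pmod m$.

By Lemma \ref{lem:core}, equivalent knots have the same value of $k^2+l^2\in\mathbb Z_m$, where $(k,l)$ is the core pair. For our two knots the values are
\[
\frac{a^2+b^2}{(a+1)^2}=1\qquad\text{and}\qquad\frac{(a+b)^2+b^2}{a^2}=\frac{2m-a^2}{a^2}=-1.
\]
These differ, since $m>2$.
\end{proof}

The first pair, with $m=37$, gives the entry $L(37,10)$ singled out by Berge \cite{B}.

\section{Mixed pairs}\label{sec:mixed}

Knots from different classes are never equivalent, so only the lens spaces have to be compared. We identify them by Lemmas \ref{lem:core} and \ref{lem:nonhyp} and Proposition \ref{prop:twist}. Write $C(a,b)$ for $C_1(a,b)$, and note that $K(a,b;a+1)$ has surface slope
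\begin{equation}\label{eq:slope}
ab+(a+1)^2=a(a+b+2)+1.
\end{equation}

\subsection{Torus and satellite}

\begin{proposition}\label{prop:TS}
Let $c\ge2$ and $m=4c(2c+1)+1$. Then the $m$-surgeries on $T(2c+1,4c)$ and $C(c,2c+1)$ are homeomorphic lens spaces.
\end{proposition}

\begin{proof}
The surgeries give $L(m,(2c+1)/(4c))$ and $L(m,c/(2c+1))$. The two parameters differ only in sign, because $(2c+1)^2+4c^2=m$.
\end{proof}

\subsection{Satellite and hyperbolic}

\begin{proposition}\label{prop:SH}
Let $b\ge3$ be odd, $a=3b-2$ and $m=4ab+1$. Then $K(a,b;a+1)$ is hyperbolic, and the $m$-surgeries on it and on $C(a,b)$ are both $L(m,a/b)$.
\end{proposition}

\begin{proof}
We have $\gcd(a,b)=1$ and $a+1\equiv-1\pmod b$. So the triple is admissible, and the knot is hyperbolic. As $a+b+2=4b$, the slope \eqref{eq:slope} is $m$. The core pairs are $(a/(a+1),b/(a+1))$ and $(2a,2b)$, and both have ratio $a/b$.
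\end{proof}

\subsection{Torus and hyperbolic}

\begin{proposition}\label{prop:TH}
Let $b\ge3$ be odd, define $a$ by $2a+1=b(b+2)$, and put $m=a(a+b+2)+1$. Then $K(a,b;a+1)$ is hyperbolic, and the $m$-surgeries on it and on $T(a,a+b+2)$ are both homeomorphic to $L(m,a/b)$.
\end{proposition}

\begin{proof}
The integer $a$ is coprime to $b$ and to $b+2$, and $a+1\equiv-a\pmod b$. So the triple is admissible, and the knot is hyperbolic. By \eqref{eq:slope}, its $m$-surgery is $L(m,a/b)$. The torus knot gives $L(m,(a+b+2)/a)$. Since
\[
b(a+b+2)+a^2=ab+(a+1)^2=m,
\]
we have $(a+b+2)/a=-a/b$ in $\mathbb Z_m$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Propositions \ref{prop:TT}, \ref{prop:HH}, \ref{prop:TS}, \ref{prop:SH} and \ref{prop:TH} give pairs of the five required kinds, with $m$ unbounded in each case. A non-trivial knot has only finitely many integral lens space surgeries, by (B), (C) and the finiteness of non-hyperbolic surgeries on a hyperbolic knot \cite{Th}. So each family contains infinitely many distinct pairs. The case of two satellite knots is Corollary \ref{cor:ss}.
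\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:three}}]
For $b=3$, Propositions \ref{prop:SH} and \ref{prop:TH} both have $a=7$ and $m=85$. Hence the $85$-surgeries on the torus knot $T(7,12)$, the satellite knot $C(7,3)$ and the hyperbolic knot $K(7,3;8)$ are all homeomorphic to $L(85,7/3)$. Finally, $7/3=-26$ in $\mathbb Z_{85}$.
\end{proof}

\end{document}
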